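\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal bounds on the volume of an inclusion\\ from complex conductivity measurements}
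\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the volume of an inclusion in a body, given the complex conductivities of the two phases and boundary measurements of voltage and current. In two dimensions we obtain the optimal bounds for arbitrary boundary data, with any number of measurements at any frequencies. They are the extreme values of two explicit variational problems, and for affine data they reduce to a linear matrix inequality. In three dimensions we improve the single-measurement bounds of Thaler and Milton, and we show that no bound valid for all bodies and based on the same averages can do better. For affine data the three-dimensional bounds are always optimal when the ratio of the conductivities is real. We prove that this fails for every other ratio.
\end{abstract}

\section{Introduction}

In electrical impedance tomography one tries to learn about the interior of a body $\Omega$ from voltages and currents on its boundary. With alternating currents the conductivity is complex and depends on the frequency. We suppose that $\Omega$ consists of two isotropic phases, so that
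\[
\sigma=\sigma_1\chi_1+\sigma_2\chi_2,\qquad \chi_1=\chi,\quad \chi_2=1-\chi ,
\]
where $\chi$ is the unknown characteristic function of phase 1 (the inclusion). The constants $\sigma_1\neq\sigma_2$ are known and have positive real parts. The voltage $V$, electric field $E$ and current density $J$ satisfy
\begin{equation}\label{pde}
E=-\nabla V,\qquad \nabla\cdot J=0,\qquad J=\sigma E\quad\text{in }\Omega .
\end{equation}
A measurement is the pair $(V,J\cdot n)$ on $\partial\Omega$, where $n$ is the outward normal. We wish to bound the volume fraction $\av{\chi}$, the brackets denoting the average over $\Omega$.

Size estimates based on elliptic theory were given for real conductivities by Kang, Seo and Sheen \cite{KSS} and Alessandrini, Rosset and Seo \cite{ARS}, and for complex conductivities by Beretta, Francini and Vessella \cite{BFV} and C\^arstea, Nguyen and Wang \cite{CNW}. Their constants are in general not explicit. For composites, explicit estimates come from inverting bounds on the effective conductivity; see, for example, \cite{CG}.

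Explicit bounds for bodies rely on null Lagrangians, that is, expressions in the fields whose averages are fixed by the boundary data. For real conductivities they were obtained with the translation method by Kang, Kim and Milton \cite{KKM} in two dimensions and by Kang and Milton \cite{KM} in three. Thaler and Milton \cite{TM} treated one complex measurement in two and three dimensions with the splitting method of Milton and Nguyen \cite{MN}. Kang, Kim, Lee, Li and Milton \cite{KKLLM} treated two complex measurements in two dimensions. Both \cite{TM} and \cite{KKLLM} exclude real ratios $\sigma_1/\sigma_2$, and \cite{KKLLM} and the best bounds of \cite{TM} also exclude $|\sigma_1|=|\sigma_2|$. The bounds of \cite{TM} are attained by special geometries. However, it was not shown that they are the best possible for the data at hand, nor that the values they allow form an interval. They give no information when $\av E=\av J=0$.

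We call a bound \emph{optimal} if it is approached by bodies of the given shape whose boundary data converge to the measured data. In two dimensions we determine the optimal bounds. Theorem \ref{thm:2dbounds} collects the information in the null Lagrangians of $m$ measurements into a linear matrix inequality. Its solution set is an interval, and it contains the bounds of \cite{TM} and \cite{KKLLM}. Theorem \ref{thm:laminate} shows that, for affine data, every solution is realized by a laminate of rank at most $4m+1$. Our main result, Theorem \ref{thm:main}, imposes the inequality at each point of $\Omega$ and thereby identifies all the volume fractions compatible with arbitrary data. None of the above restrictions on the conductivities is needed.

In three dimensions we consider one measurement. Theorem \ref{thm:3dbounds} improves the bounds of \cite{TM} by means of the null Lagrangian $\re E\times\im E$; such cross products were used for real conductivities in \cite{KM}. The new bounds can give the exact volume when those of \cite{TM} give almost nothing. Theorem \ref{thm:3dbest} shows that they extract everything from the averages they use. One might expect them to be optimal for affine data, as in two dimensions. Theorem \ref{thm:dichotomy} shows that this is so if and only if $\sigma_1/\sigma_2$ is real. For other ratios we do not determine the optimal three-dimensional bounds.

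Several of our ideas have earlier sources. Removing layers of a pure phase one at a time goes back to Milton's proof \cite{M86} that laminates generate all planar two-phase conductivity functions. That proof, and the resulting characterization of effective tensors by Clark and Milton \cite{CM}, use analytic dependence on the conductivities. Milton \cite[Section 3]{Mopen} asked whether the translation method gives the same sets, and Theorem \ref{thm:laminate} shows that quadratic null Lagrangians do suffice. The structure of our phases matters here, since laminates do not suffice for general coupled planar phases; see Bogdan \cite{B} and the work of Cao cited there. Relaxation was brought to impedance tomography by Kohn and Vogelius \cite{KV}. The negative half of Theorem \ref{thm:dichotomy} concerns a transversely isotropic analogue of the single-pole bound studied in \cite{KMM,B}. In \cite{B} laminates are shown to miss parts of that bound, whereas we must exclude all microstructures. For this we use the heat flow, which has been applied to related inequalities in \cite{PV,BP}.

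Section \ref{sec:prelim} contains the definitions and the facts about laminates. In Section \ref{sec:split} we apply the splitting method in two dimensions, and in Section \ref{sec:opt} we find the optimal bounds. Section \ref{sec:3d} deals with three dimensions, and Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded Lipschitz domain, simply connected if $d=2$. The function $\chi$ is only assumed measurable. We allow $m$ measurements on the same body. The $k$th has fields $E^k,J^k$ and conductivities $\sigma_1^k\ne\sigma_2^k$ with positive real parts; these may depend on $k$, as they do when the frequency changes. We usually omit the index $k$. The dot product on $\C^d$ is bilinear. For a test value $f$ of the volume fraction we put $f_1=f$ and $f_2=1-f$.

Write $X=(E^k,J^k)_{k=1}^m$, and let $K_\alpha$ be the space of constant vectors $X$ with $J^k=\sigma_\alpha^kE^k$ for all $k$. Every $X$ is uniquely a sum $\pi_1X+\pi_2X$ with $\pi_\alpha X\in K_\alpha$. For a solution of \eqref{pde} we have $\av{\chi_\alpha X}=\pi_\alpha\av X$. In particular the vectors $P_\alpha=\av{\chi_\alpha E}$ are
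\[
P_1=\frac{\sigma_2\av E-\av J}{\sigma_2-\sigma_1},\qquad P_2=\frac{\av J-\sigma_1\av E}{\sigma_2-\sigma_1}.
\]

The data $g$ consist of the $m$ pairs $(V,J\cdot n)\in H^{1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega)$, each with zero total flux. Let $\V(g)$ be the set of fields $X\in L^2$ that have the data $g$ and satisfy the first two equations in \eqref{pde}. We call $g$ \emph{affine} if $\V(g)$ contains a constant field.

\begin{definition}
A number $f\in[0,1]$ is \emph{attainable} for $g$ if there are characteristic functions $\chi^j$ with $\av{\chi^j}\to f$ and corresponding solutions of \eqref{pde} whose data converge in norm to $g$. The set of attainable values is denoted by $\F(g)$.
\end{definition}

The set $\F(g)$ is closed. It consists of the values that no measurement of finite precision can exclude. No bound that depends continuously on the data can improve on $\min\F(g)$ or $\max\F(g)$, so these are the optimal bounds.

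\begin{lemma}\label{lem:correct}
If $(\tilde E,\tilde J)\in\V(g)$, then the solution of \eqref{pde} with the same boundary voltage satisfies
\begin{equation}\label{correct}
\|E-\tilde E\|_{L^2}+\|J-\tilde J\|_{L^2}\le C\|\tilde J-\sigma\tilde E\|_{L^2},
\end{equation}
where $C$ depends only on $\sigma_1,\sigma_2$.
\end{lemma}
\begin{proof}
The field $e=E-\tilde E$ is the gradient of a function in $H^1_0$, so $\int\sigma|e|^2=\int(\tilde J-\sigma\tilde E)\cdot\bar e$. Taking real parts bounds $e$, and $J-\tilde J=\sigma e-(\tilde J-\sigma\tilde E)$.
\end{proof}

The trace maps have bounded right inverses. Hence, if the data of fields $X^j$ converge to $g$, there are $\tilde X^j\in\V(g)$ with $X^j-\tilde X^j\to0$ in $L^2$. It follows that the averages of the null Lagrangians used below are continuous in the data.

A \emph{state} is a pair $(\theta,X)$ with $\theta\in[0,1]$ and $X$ constant. It is \emph{pure} if $\theta=1$ and $X\in K_1$, or $\theta=0$ and $X\in K_2$. A vector $X$ is \emph{compatible} if there is a real unit vector $n$ such that every $E^k$ is a complex multiple of $n$ and every $J^k\cdot n$ vanishes. Pure states are \emph{laminates} of rank $0$. A convex combination of two laminates of rank at most $r$, whose fields differ by a compatible vector, is a laminate of rank at most $r+1$. The next lemma is a standard construction.

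\begin{lemma}\label{lem:realize}
Let $\theta:\Omega\to[0,1]$ be measurable and $X\in\V(g)$. If $(\theta(x),X(x))$ is a laminate for almost every $x$, then $\av\theta\in\F(g)$.
\end{lemma}
\begin{proof}
First let $(\theta,X)$ be one laminate, $Q$ a cube and $\varepsilon>0$. We claim that there are a characteristic function $\chi$ and a field $\tilde X$ on $Q$ with
\[
|\av\chi_Q-\theta|<\varepsilon,\qquad \av{|\tilde J-\sigma\tilde E|^2}_Q<\varepsilon,
\]
such that $\tilde E-E$ is the gradient of a function with compact support in $Q$, and $\tilde J-J$ is divergence free with compact support in $Q$. We use induction on the rank, the pure case being trivial. Let $(\theta,X)=\lambda(\theta',X')+(1-\lambda)(\theta'',X'')$, where $X'-X''=(cn,b)$ and $b\cdot n=0$. Let $h$ be the periodic sawtooth function with slopes $1-\lambda$ and $-\lambda$. Put $\varphi=\delta\,\zeta(x)h(x\cdot n/\delta)$, where $\zeta$ is a cutoff function equal to $1$ on most of $Q$, and add to $X$ the field
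\[
\big(c\nabla\varphi,\ (bn^T-nb^T)\nabla\varphi\big).
\]
Its second component is divergence free. For small $\delta$ the sum is bounded independently of $\zeta$, and it equals $X'$ and $X''$ on open sets of relative volumes close to $\lambda$ and $1-\lambda$. We fill most of these sets with finitely many cubes and apply the induction hypothesis in each. This proves the claim.

Now let $Z=(\theta,X)$ be as in the lemma, and consider the cubes $Q\subset\Omega$ of a grid of mesh $\varepsilon$. By averaging over $x_Q\in Q$ we can choose $x_Q$ so that $Z(x_Q)$ is a laminate and
\[
\int_Q|Z-Z(x_Q)|^2\le2\int_Q|Z-\av Z_Q|^2 .
\]
The sum of the right sides tends to $0$ with $\varepsilon$. In each $Q$ take the $\chi$ that the claim gives for $Z(x_Q)$, and add the corresponding compactly supported perturbation to $X$. Outside the cubes put $\chi=0$. The new fields lie in $\V(g)$, and as $\varepsilon\to0$ we have $\av\chi\to\av\theta$ and $\tilde J-\sigma\tilde E\to0$ in $L^2$. Lemma \ref{lem:correct} completes the proof.
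\end{proof}

When $0<\theta<1$ we write
\begin{equation}\label{Delta}
X=\theta X_1+(1-\theta)X_2,\qquad X_\alpha\in K_\alpha,\qquad \Delta=X_1-X_2,
\end{equation}
and call $\Delta$ the \emph{jump} of the state. If $\Delta$ is compatible, the state is a laminate of rank at most $1$.

\begin{lemma}\label{lem:peel}
Let $0<\theta<1$ and $s>0$. Suppose $D\in K_1\cup K_2$ and $\Delta-D$ is compatible. Then $(\theta,X)$ is a convex combination of a pure state and a state $(\theta',X')$ with $0<\theta'<1$ and jump $\Delta+sD$. The fields of these two states differ by a compatible vector.
\end{lemma}
\begin{proof}
By symmetry assume $D\in K_2$. Take the pure state $Z_0=(0,X_2+\theta D)$, and put
\[
\theta'=\frac{\theta+s}{1+s},\qquad X'=\theta'X_1+(1-\theta')(X_2-sD).
\]
Then $(\theta,X)-Z_0=\theta\,(1,\Delta-D)$ and $(\theta',X')-Z_0=\theta'(1,\Delta-D)$, with $\theta<\theta'<1$.
\end{proof}

\section{The Splitting Method in Two Dimensions}\label{sec:split}

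\subsection{Null Lagrangians}

Let $d=2$. Introduce stream functions by $J^k=(-\partial_2\psi^k,\partial_1\psi^k)$, and regard $U=(V^k,\psi^k)_{k=1}^m$ as a map into $\R^{4m}$. We identify $X$ with the real $4m\times2$ matrix $\nabla U$. Then $X$ is compatible exactly when $X\tau=0$ for some unit vector $\tau$. Moreover $K_\alpha$ consists of the matrices with columns $p$ and $I_\alpha p$, where
\[
I_\alpha(V^k,\psi^k)_k=(-\psi^k/\sigma^k_\alpha,\ \sigma^k_\alpha V^k)_k,\qquad I_\alpha^2=-\mathrm{Id}.
\]
Put $p\wedge q=pq^T-qp^T$ and
\[
\xi(X)=X\tau\wedge X\tau^\perp,\qquad \tau^\perp=(-\tau_2,\tau_1).
\]
This antisymmetric matrix does not depend on the unit vector $\tau$. Its entries are the $2\times2$ minors of $X$. The data determine $U$ on $\partial\Omega$ up to constants, so they determine $\av X$ and
\[
\av{\xi(X)}_{il}=\frac1{|\Omega|}\oint_{\partial\Omega}U_i\,dU_l .
\]
Let $\ell$ be the linear functional with $\ell(\xi(X))=\sum_k\re(\bar E^k\cdot J^k)$. There is $c>0$ such that $\ell(\xi(X))\ge c|X|^2$ on $K_1\cup K_2$.

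\subsection{Main Idea}

For $X\in K_\alpha$ we have $I_\alpha\xi(X)=XX^T$. This suggests the closed convex cones
\[
\cC_\alpha=\{\xi=-\xi^T:\ I_\alpha\xi\text{ is symmetric and positive-semidefinite}\}.
\]

\begin{lemma}\label{lem:cone}
If $\xi\in\cC_\alpha$ and $0\ne p\in\ran\xi$, then for some $s>0$ the matrix $\xi-s\,p\wedge I_\alpha p$ lies in $\cC_\alpha$ and has smaller rank than $\xi$. Consequently $\cC_\alpha$ consists of the finite sums of matrices $p\wedge I_\alpha p$, and $|\xi|\le C\ell(\xi)$ on $\cC_\alpha$.
\end{lemma}
\begin{proof}
Let $S=I_\alpha\xi=-\xi I_\alpha^T$. Then $\ran S=I_\alpha\ran\xi=\ran\xi$. So the range of
\[
T=I_\alpha(p\wedge I_\alpha p)=pp^T+(I_\alpha p)(I_\alpha p)^T
\]
is contained in that of $S$. The largest $s$ with $S-sT\ge0$ is therefore positive and finite, and for this $s$ the matrix $S-sT$ is singular on $\ran S$. The other statements follow by repeating this step.
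\end{proof}

\begin{definition}
Let $\cP$ be the set of triples $(f,X,\Xi)$ for which $\Xi=\Xi_1+\Xi_2$ with antisymmetric $\Xi_\alpha$ such that both matrices
\begin{equation}\label{lmi}
M_\alpha=\begin{bmatrix}f_\alpha\,\mathrm{Id}&(\pi_\alpha X)^T\\ \pi_\alpha X&I_\alpha\Xi_\alpha\end{bmatrix},\qquad\alpha=1,2,
\end{equation}
are symmetric and positive-semidefinite. The \emph{set of admissible test values} is
\[
\A(g)=\{f:(f,\av X,\av{\xi(X)})\in\cP\}.
\]
\end{definition}

The set $\cP$ is convex. It is closed, because $\Xi_\alpha\in\cC_\alpha$ and so $|\Xi_\alpha|\le C\ell(\Xi)$. If $(\theta,X)$ is pure, then $(\theta,X,\xi(X))\in\cP$: take $\Xi_\alpha=\xi(X)$ for the phase that is present and $0$ for the other. Thus a solution of \eqref{pde} satisfies $(\chi,X,\xi(X))\in\cP$ almost everywhere. Averaging over $\Omega$ and using continuity in the data, we obtain the following bounds.

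\begin{theorem}\label{thm:2dbounds}
In two dimensions $\A(g)$ is a closed interval containing $\F(g)$. Its endpoints are the least and greatest $f$ allowed by the linear matrix inequalities \eqref{lmi}.
\end{theorem}

For $0<f<1$, taking Schur complements shows that $(f,X,\Xi)\in\cP$ if and only if
\begin{equation}\label{schur}
\Xi-\frac{\xi(\pi_1X)}{f}-\frac{\xi(\pi_2X)}{1-f}\in\cC_1+\cC_2 .
\end{equation}
The cone $\cC_1+\cC_2$ is closed. So \eqref{schur} is equivalent to the family of inequalities
\begin{equation}\label{dual}
L(\Xi)\ge\frac{L(\xi(\pi_1X))}{f}+\frac{L(\xi(\pi_2X))}{1-f},
\end{equation}
where $L$ runs over the linear functionals for which the null Lagrangian $L\circ\xi$ is nonnegative on $K_1\cup K_2$. The bounds of \cite{KKLLM} are consequences of \eqref{dual} for $m=2$ and particular choices of $L$.

\subsection{A Single Measurement}

For $z\in\C^d$ put
\[
\omega(z)=2\re z\times\im z,\qquad \Lambda(z)=\big(|z|^2,\ z\cdot z,\ \omega(z)\big),
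\]
where $\omega$ is a scalar if $d=2$ and a vector if $d=3$. Since $|z|^4=|z\cdot z|^2+|\omega(z)|^2$, the map $\Lambda$ takes values in the boundary of the convex cone
\[
\cL=\big\{(t,q,c):t\ge\sqrt{|q|^2+|c|^2}\big\},
\]
and it is onto that boundary.

Let $d=2$ and $m=1$. Knowing $\xi(X)$ is the same as knowing $\bar E\cdot J$, $E\cdot J$, $\omega(E)$ and $\omega(J)$. In these coordinates $\cC_\alpha$ is the set of $(\sigma_\alpha t,\sigma_\alpha q,c,|\sigma_\alpha|^2c)$ with $(t,q,c)\in\cL$. Suppose $\sigma_1/\sigma_2\notin\R$. Then $\sigma_1\eta_1+\sigma_2\eta_2=\av{\bar E\cdot J}$ has a unique real solution $(\eta_1,\eta_2)$, and we set
\begin{equation}\label{tN}
t_\alpha=\eta_\alpha-\frac{|P_\alpha|^2}{f_\alpha},\qquad
N=\av{E\cdot J}-\sum_\alpha\sigma_\alpha\frac{P_\alpha\cdot P_\alpha}{f_\alpha}.
\end{equation}
If also $|\sigma_1|\ne|\sigma_2|$, define $B_\alpha$ by $B_1+B_2=\av{\omega(E)}$ and $|\sigma_1|^2B_1+|\sigma_2|^2B_2=\av{\omega(J)}$, and put $c_\alpha=B_\alpha-\omega(P_\alpha)/f_\alpha$. Condition \eqref{schur} then says that $N$ lies in the sum of two disks:
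\begin{equation}\label{closed}
t_1\ge|c_1|,\qquad t_2\ge|c_2|,\qquad |N|\le|\sigma_1|\sqrt{t_1^2-c_1^2}+|\sigma_2|\sqrt{t_2^2-c_2^2}.
\end{equation}
This is a closed form of the best two-dimensional test in \cite[Section 6]{TM}, whose matrices $S_f^{(\alpha)}$ have trace $t_\alpha$ and determinant $(t_\alpha^2-|q_\alpha|^2)/4$. In particular the admissible set found there is always connected.

\section{Optimal Bounds in Two Dimensions}\label{sec:opt}

\subsection{Laminates}

We now take $\Xi=\xi(X)$, as happens for affine data, and define the closed set
\[
\cH=\{(\theta,X):(\theta,X,\xi(X))\in\cP\}.
\]

\begin{theorem}\label{thm:laminate}
A state is a laminate if and only if it belongs to $\cH$. Every state in $\cH$ is a laminate of rank at most $4m+1$.
\end{theorem}
\begin{proof}
The map $\xi$ is affine along compatible directions and $\cP$ is convex, so all laminates lie in $\cH$.

Conversely let $(\theta,X)\in\cH$. If $\theta$ is $0$ or $1$, then \eqref{lmi} shows that the state is pure. Otherwise use the notation \eqref{Delta}. Since $\xi$ is quadratic,
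\[
\xi(X)-\theta\xi(X_1)-(1-\theta)\xi(X_2)=-\theta(1-\theta)\xi(\Delta),
\]
so \eqref{schur} becomes
\begin{equation}\label{balance}
\xi(\Delta)+\xi_1+\xi_2=0\qquad\text{for some }\xi_\alpha\in\cC_\alpha .
\end{equation}
We argue by induction on $r=\rank\xi_1+\rank\xi_2$. If $\xi(\Delta)=0$, as is the case when $r=0$, then $\Delta$ is compatible and we are done.

Suppose $\xi(\Delta)\neq0$. Then $\ran\xi(\Delta)=\ran\Delta$ is two-dimensional. If the ranges of two antisymmetric matrices meet only at $0$, the kernel of their sum is the intersection of their kernels, and so their ranks add. Hence \eqref{balance} gives
\begin{align*}
\ran\Delta\cap\ran\xi_2=\{0\}&\ \Longrightarrow\ \rank\xi_1=\rank\xi_2+2,\\
\ran\Delta\cap\ran\xi_1=\{0\}&\ \Longrightarrow\ \rank\xi_2=\rank\xi_1+2 .
\end{align*}
The two conclusions cannot both hold. So there are $\alpha$ and a unit vector $\tau$ with $0\neq p=\Delta\tau\in\ran\xi_\alpha$.

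Let $D$ be the matrix with $D\tau=p$ and $D\tau^\perp=I_\alpha p$. Then $D\in K_\alpha$, and $\Delta-D$ is compatible. Take $s$ from Lemma \ref{lem:cone}. We have
\[
\xi(\Delta+sD)=(1+s)\,p\wedge(\Delta\tau^\perp+sI_\alpha p)=(1+s)\big(\xi(\Delta)+s\,p\wedge I_\alpha p\big).
\]
Thus $\Delta+sD$ satisfies \eqref{balance}, with $\xi_\alpha$ replaced by $(1+s)(\xi_\alpha-s\,p\wedge I_\alpha p)$ and the other matrix multiplied by $1+s$. This lowers $r$. The state $(\theta',X')$ of Lemma \ref{lem:peel} is therefore a laminate, and so is $(\theta,X)$.

Antisymmetric matrices have even rank and $r\le8m$, so at most $4m$ such steps are needed.
\end{proof}

\begin{remark}
In a periodic composite $\av{\xi(X)}=\xi(\av X)$. Moreover the construction in Lemma \ref{lem:realize} and the estimate \eqref{correct} apply on a period cell. Hence $\cH$ is exactly the closure of the set of pairs $(\av\chi,\av X)$ that occur in composites. Taking two independent applied fields at each frequency, we see that \eqref{dual} characterizes the joint values of the effective tensor at any finite set of real or complex conductivities. This is the fact mentioned in the introduction in connection with \cite{Mopen}.
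\end{remark}

\subsection{Arbitrary Boundary Data}

For each matrix $X$ the set $\{\theta:(\theta,X)\in\cH\}$ is a closed interval, which we denote by $[\theta_-(X),\theta_+(X)]$. If it is empty we put $\theta_\mp(X)=\pm\infty$. The functions $\theta_-$ and $-\theta_+$ are lower semicontinuous, and they are convex functions of $(X,\xi(X))$. They are computed from \eqref{lmi}, or from \eqref{closed} where that applies.

\begin{theorem}[Optimal Bounds]\label{thm:main}
In two dimensions, for any number of measurements and any data $g$,
\begin{equation}\label{exact}
\F(g)=\big\{\av\theta:\ X\in\V(g),\ \theta\text{ measurable},\ (\theta(x),X(x))\in\cH\text{ a.e.}\big\}.
\end{equation}
In particular, if $g$ are the data of a body with characteristic function $\chi$, then
\begin{equation}\label{optimal}
\min_{X\in\V(g)}\av{\theta_-(X)}\ \le\ \av\chi\ \le\ \max_{X\in\V(g)}\av{\theta_+(X)},
\end{equation}
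and both bounds belong to $\F(g)$. If $g$ is affine, then $\F(g)=\A(g)$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:laminate} and Lemma \ref{lem:realize}, the right side of \eqref{exact} is contained in $\F(g)$.

Let $f\in\F(g)$, with corresponding $\chi^j$ and solutions $X^j$. These are bounded in $L^2$, since $c\av{|X^j|^2}\le\ell(\av{\xi(X^j)})$. Along a subsequence, $\chi^j\rightharpoonup\theta$ and $X^j\rightharpoonup X$ weakly in $L^2$, with $\av\theta=f$ and $X\in\V(g)$. By the weak continuity of minors of gradients \cite{Ball}, $\xi(X^j)\to\xi(X)$ in the sense of distributions.

If an affine function is nonnegative on $\cP$, then it is nonnegative at $(\chi^j,X^j,\xi(X^j))$ almost everywhere. Passing to the limit, it is nonnegative at $(\theta,X,\xi(X))$ almost everywhere. The closed convex set $\cP$ is an intersection of countably many closed half-spaces, so $(\theta,X)\in\cH$ almost everywhere. This proves \eqref{exact}.

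As $\F(g)$ is compact, \eqref{exact} shows that its least and greatest elements are the two sides of \eqref{optimal}. Finally let $g$ be affine, with constant field $X_0$. If $f\in\A(g)$, then $(f,X_0)\in\cH$, so $f\in\F(g)$. The opposite inclusion is Theorem \ref{thm:2dbounds}.
\end{proof}

The problems in \eqref{optimal} are not convex in general, and Theorem \ref{thm:2dbounds} is what Jensen's inequality gives for them. By \eqref{exact}, the lower bound in \eqref{optimal} is positive unless $g$ are the data of a body made entirely of phase 2. Likewise the upper bound is less than $1$ unless $g$ are the data of a body made entirely of phase 1.

\section{An Additional Null Lagrangian in Three Dimensions}\label{sec:3d}

\subsection{Improved Bounds}

Let $d=3$ and $m=1$. The data determine the five averages
\begin{equation}\label{five}
\av E,\qquad\av J,\qquad\av{\bar E\cdot J},\qquad\av{E\cdot J},\qquad
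\av{\omega(E)}=\frac2{|\Omega|}\int_{\partial\Omega}\re V\ n\times\nabla\im V .
\end{equation}
Only the first four are used in three dimensions in \cite{TM}.

\begin{definition}
In three dimensions $\A(g)$ is the set of $f\in[0,1]$ for which there are $G_\alpha=(\eta_\alpha,\zeta_\alpha,B_\alpha)\in\R\times\C\times\R^3$ with
\begin{equation}\label{split3}
\sum_\alpha\sigma_\alpha\eta_\alpha=\av{\bar E\cdot J},\qquad
\sum_\alpha\sigma_\alpha\zeta_\alpha=\av{E\cdot J},\qquad
\sum_\alpha B_\alpha=\av{\omega(E)},
\end{equation}
\begin{equation}\label{cone3}
(t_\alpha,q_\alpha,c_\alpha):=G_\alpha-\frac{\Lambda(P_\alpha)}{f_\alpha}\in\cL .
\end{equation}
When $f_\alpha=0$, condition \eqref{cone3} means that $P_\alpha=0$ and $G_\alpha\in\cL$.
\end{definition}

For an actual body, take $G_\alpha=\av{\chi_\alpha\Lambda(E)}$. The vector in \eqref{cone3} is then $\av{\chi_\alpha\Lambda(E-P_\alpha/f_\alpha)}$, which lies in $\cL$. So the true volume fraction is admissible. The conditions are convex in $(f,G_1,G_2)$, because $1/f_\alpha$ is convex and $\Lambda(P_\alpha)\in\cL$. The real part of the first equation in \eqref{split3} bounds the $G_\alpha$, so admissibility is preserved under limits of $f$ and the data.

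If $\sigma_1/\sigma_2\notin\R$, the $t_\alpha$ are given by \eqref{tN}. With $W=\av{\omega(E)}-\sum_\alpha\omega(P_\alpha)/f_\alpha$, the remaining conditions say that $(N,W)$ lies in the sum of the two ellipsoids $\{(\sigma_\alpha q,c):|q|^2+|c|^2\le t_\alpha^2\}$. Comparing support functions, we arrive at the following result.

\begin{theorem}\label{thm:3dbounds}
In three dimensions $\A(g)$ is a closed interval containing $\F(g)$. If $\sigma_1/\sigma_2\notin\R$, then $f\in(0,1)$ is admissible if and only if $t_1,t_2\ge0$ and
\begin{equation}\label{3dineq}
|N|\cos\vartheta+|W|\sin\vartheta\le\sum_\alpha t_\alpha\sqrt{|\sigma_\alpha|^2\cos^2\vartheta+\sin^2\vartheta}\qquad\text{for all }0\le\vartheta\le\frac\pi2 .
\end{equation}
\end{theorem}

The inequalities $t_\alpha\ge0$ are the elementary bounds of \cite[Theorem 4.1]{TM}. Adding the case $\vartheta=0$ of \eqref{3dineq} gives the admissible set of \cite[Section 5]{TM}.

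\subsection{Attainability}

\begin{theorem}\label{thm:3dbest}
If $f\in\A(g)\cap(0,1)$, there is a sequence of two-phase bodies, occupying Lipschitz domains, whose volume fractions tend to $f$ and whose averages \eqref{five} tend to those of $g$. Hence no bound that holds for all bodies and is a continuous function of \eqref{five} can exclude $f$.
\end{theorem}
\begin{proof}
Take balls $\Omega_1,\Omega_2$ with disjoint closures and volumes $f_1,f_2$, and fill $\Omega_\alpha$ with phase $\alpha$. Let $x$ be measured from the center of $\Omega_\alpha$. For orthonormal $e,e'$ put $z=x\cdot(e+\ii e')$. The harmonic polynomial $h=Az^k+B\bar z^k$ satisfies
\[
\Lambda(\nabla h)=2k^2|z|^{2k-2}\big(|A|^2+|B|^2,\ 2AB,\ (|A|^2-|B|^2)\,e\times e'\big).
\]
So for each $k\geq2$ the integral $\int_{\Omega_\alpha}\Lambda(\nabla h)$ can be any point of $\partial\cL$. The vector \eqref{cone3} is a sum of two points of $\partial\cL$; we realize them by polynomials $h_2,h_3$ of degrees $2$ and $3$. Homogeneous harmonic polynomials of different degrees are orthogonal on a ball. Therefore $E=P_\alpha/f_\alpha+\nabla h_2+\nabla h_3$ has $\int_{\Omega_\alpha}E=P_\alpha$ and $\int_{\Omega_\alpha}\Lambda(E)=G_\alpha$. By \eqref{split3}, the two balls together have the prescribed averages.

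By cutting off scalar and vector potentials, extend $E$ and $J=\sigma_\alpha E$ to a smooth gradient and a smooth divergence-free field on $\R^3$. Join the balls by a thin cylinder of phase 2. The residual $J-\sigma E$ is bounded and vanishes outside the cylinder, so its $L^2$ norm tends to $0$ with the radius. Since the constant in \eqref{correct} does not depend on the domain, the exact solutions have the required limits.
\end{proof}

\subsection{Affine Data}

We return to a fixed domain $\Omega$. Let $g$ be affine with constant field $X_0=(E_0,J_0)$, let $0<f<1$, and let $\Delta=(a,b)$ be the jump of the state $(f,X_0)$. Then \eqref{split3} reads
\begin{equation}\label{aff3}
\sum_\alpha\sigma_\alpha t_\alpha=-f_1f_2\,\bar a\cdot b,\qquad
\sum_\alpha\sigma_\alpha q_\alpha=-f_1f_2\,a\cdot b,\qquad
\sum_\alpha c_\alpha=-f_1f_2\,\omega(a).
\end{equation}
The next lemma is a form of Tartar's formula for coated laminates \cite{Tartar}.

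\begin{lemma}\label{lem:coated}
Put $p=b/\sigma_2-a$. If $a=-Mp$ for a real symmetric matrix $M\ge0$ with $\tr M=1$, then $(f,X_0)$ is a laminate.
\end{lemma}
\begin{proof}
We use induction on $\rank M$. If $M=nn^T$, then $a$ is a multiple of $n$ and $b\cdot n=0$, so $\Delta$ is compatible. Otherwise let $n$ be a unit eigenvector of $M$ with eigenvalue $\mu\in(0,1)$. Put $e=a+(p\cdot n)n$ and $D=(e,\sigma_2e)$, so that $\Delta-D$ is compatible. Apply Lemma \ref{lem:peel} with $s=\mu/(1-\mu)$. This leaves $p$ unchanged and replaces $a$ by $-M'p$, where $M'=(M-\mu nn^T)/(1-\mu)$ has trace $1$ and smaller rank.
\end{proof}

Now suppose $\sigma_1/\sigma_2\notin\R$. Define
\[
y=\frac{\sigma_1+\sigma_2}2,\qquad v_\alpha=\frac1{\sigma_\alpha+y},\qquad \epsilon=\frac{(1,-\ii,0)}{\sqrt2},
\]
and for $0<f<1$ let $g_f$ be the affine data with
\begin{equation}\label{gf}
E_0=(f_1v_1+f_2v_2)\,\epsilon,\qquad J_0=(f_1\sigma_1v_1+f_2\sigma_2v_2)\,\epsilon .
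\end{equation}
Here $P_\alpha=f_\alpha v_\alpha\epsilon$, $a=(v_1-v_2)\epsilon$ and $b=-ya$. Since $\Lambda(\epsilon)=(1,0,-\hat x_3)$, where $\hat x_3=(0,0,1)$, the equations \eqref{aff3} hold with
\begin{equation}\label{choice}
t_\alpha=\tfrac12f_1f_2|a|^2,\qquad q_\alpha=0,\qquad c_\alpha=t_\alpha\hat x_3 .
\end{equation}
Thus $f\in\A(g_f)$.

\begin{lemma}\label{lem:rigid}
If $f\neq\frac12$, then $f\notin\F(g_f)$.
\end{lemma}
\begin{proof}
Suppose that $f$ is attainable. We omit the index of the sequence. For $F\in\C^3$ write
\[
u(F)=\frac{F_1-\ii F_2}{\sqrt2},\qquad v(F)=\frac{F_1+\ii F_2}{\sqrt2},\qquad w(F)=F_3,
\]
and let $u,v,w$ denote these components of $E$.

\emph{Step 1: two components of $E$ are nearly constant in each phase.}
We have the identity $2|v|^2+|w|^2=|E|^2-\omega(E)\cdot\hat x_3$. Because $\sigma_1/\sigma_2\notin\R$, the average $\av{|E|^2}$ is a real-linear function of $\av{\bar E\cdot J}$. So $\av{2|v|^2+|w|^2}$ converges to $\sum_\alpha(\eta_\alpha-B_\alpha\cdot\hat x_3)$, which equals $2\sum_\alpha f_\alpha|v_\alpha|^2$ by \eqref{cone3} and \eqref{choice}. Also $\av{\chi_\alpha}\to f_\alpha$ and $\av{\chi_\alpha v}\to f_\alpha v_\alpha$. Expanding the squares, we get
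\begin{equation}\label{sat}
\sum_\alpha\av{\chi_\alpha(2|v-v_\alpha|^2+|w|^2)}\to0 .
\end{equation}

Let $Q$ be a cube containing $\overline\Omega$. Extend $(\chi,E,J)$ to $Q$ by $(f,E_0,J_0)$, and then periodically. Up to errors that tend to $0$ in $L^2(Q)$, the field $E$ is curl free and $J$ is divergence free. Put
\[
s=2\chi-1,\qquad\gamma=su,\qquad\kappa=\tfrac12(v_1-v_2)\ne0,\qquad\delta=\tfrac12(\sigma_1-\sigma_2)\neq0 .
\]
We have $s^2=1$ in $\Omega$ and $u=0$ in $Q\setminus\Omega$, so $u=s\gamma$ everywhere. We also have $\sigma=y+\delta s$ in $\Omega$ and $\sigma_\alpha v_\alpha=1-yv_\alpha$. Hence \eqref{sat} gives, up to errors that tend to $0$ in $L^2(Q)$,
\begin{equation}\label{alg}
w=w(J)=0,\qquad v=\kappa s+\text{const},\qquad v(J)=-y\kappa s+\text{const},\qquad u(J)=yu+\delta\gamma .
\end{equation}

\emph{Step 2: the heat flow.}
From now on $s,u,\gamma$ denote the solutions of the periodic heat equation, with time variable $\tau$, that have these initial values. For any such solution $\phi$,
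\begin{equation}\label{heat}
\int_0^\infty\av{|\nabla\phi|^2}_Q\,d\tau=\tfrac12\av{|\phi-\av\phi_Q|^2}_Q\Big|_{\tau=0}.
\end{equation}
Write $h\approx0$ if $h\to0$ in $L^2((0,\infty)\times Q)$. By \eqref{heat}, the gradients of $s,u,\gamma$ are bounded in this space, and the errors in Step 1 contribute only terms $\approx0$ to first derivatives.

With $\partial_\pm=\partial_1\pm\ii\partial_2$, the curl and divergence equations are
\[
\partial_+u=\partial_-v,\quad \sqrt2\,\partial_3u=\partial_-w,\quad\sqrt2\,\partial_3v=\partial_+w,\quad
\partial_+u(J)+\partial_-v(J)+\sqrt2\,\partial_3w(J)=0 .
\]
Inserting \eqref{alg} gives $\partial_3u\approx0$, $\partial_3s\approx0$, $\partial_+u-\kappa\partial_-s\approx0$ and $\partial_+\gamma\approx0$. By Parseval's identity, the last relation means that $\partial_1\gamma\approx0$ and $\partial_2\gamma\approx0$. So each of the three terms in $\nabla s\cdot\nabla\gamma$ has a factor $\approx0$, and
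\[
\int_0^\infty\av{|\nabla s\cdot\nabla\gamma|}_Q\,d\tau\to0 .
\]
The function $r=u-s\gamma$ vanishes at $\tau=0$ and satisfies $\partial_\tau r-\nabla^2r=2\nabla s\cdot\nabla\gamma$. The function $\sqrt{1+|r|^2}-1$ of $r\in\R^2$ is nonnegative, its gradient is bounded by $1$, and its Hessian is at least $(1+|r|^2)^{-3/2}$. Differentiating its average in $\tau$ and integrating, we obtain
\begin{equation}\label{r}
\int_0^\infty\Big\langle\frac{|\nabla r|^2}{(1+|r|^2)^{3/2}}\Big\rangle_Q d\tau\le2\int_0^\infty\av{|\nabla s\cdot\nabla\gamma|}_Q\,d\tau\to0 .
\end{equation}

\emph{Step 3: the contradiction.}
Let $Z=(s,u,\gamma)$ and $Z_*=(2f-1,0,0)$. Since $P_\alpha$ converges to a multiple of $\epsilon$ and $u(\epsilon)=0$, we have $\av Z_Q\to Z_*$. Put
\[
\rho=\tfrac12\min\{|2f-1|,\ 1-|2f-1|,\ |\kappa|\}>0,
\]
and let $S$ be the set of points $(\tau,x)$ where $|Z-Z_*|\le\rho$. On $S$ the function $r$ is bounded, so \eqref{r} gives
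\[
\nabla u-s\nabla\gamma-\gamma\nabla s\approx0\quad\text{on }S .
\]
The third component gives $s\,\partial_3\gamma\approx0$ on $S$. As $|s|\ge\rho$ there, $\nabla\gamma\approx0$ on $S$. The first two components now give $\kappa\partial_-s-\gamma\partial_+s\approx0$ on $S$. Since $s$ is real, $|\partial_-s|=|\partial_+s|$; also $|\gamma|\le|\kappa|/2$ on $S$. Hence $\nabla s\approx0$ on $S$, and then $\nabla Z\approx0$ on $S$.

Take a smooth function $\Phi$ supported in the ball of radius $\rho$ about $Z_*$, with $\Phi(Z_*)=1$. Then
\[
\av{\Phi(Z)}_Q\big|_{\tau=0}-\Phi(\av Z_Q)=\int_0^\infty\sum_{i=1}^3\av{D^2\Phi(Z)[\partial_iZ,\partial_iZ]}_Q\,d\tau\to0 .
\]
But at $\tau=0$ we have $\Phi(Z)=0$ in $\Omega$, where $s=\pm1$, and $\Phi(Z)=1$ in $Q\setminus\Omega$. So the left side tends to $-|\Omega|/|Q|$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
In three dimensions, $\F(g)=\A(g)$ holds for all affine data $g$ if and only if $\sigma_1/\sigma_2$ is real.
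\end{theorem}
\begin{proof}
Lemma \ref{lem:rigid} covers nonreal ratios. If the ratio is real, we may multiply $J$ and the conductivities by a constant and relabel the phases so that $\sigma_1>\sigma_2>0$. Let $f\in\A(g)$. By Lemma \ref{lem:realize} it suffices to show that $(f,X_0)$ is a laminate. If $f$ is $0$ or $1$, this state is pure, so assume $0<f<1$.

Since $\sigma_1/\sigma_2>1$, equations \eqref{aff3} show that $(-\bar a\cdot b/\sigma_2,\,-a\cdot b/\sigma_2,\,\omega(a))\in\cL$. Let $A$ and $B$ be the real $3\times2$ matrices whose columns are the real and imaginary parts of $a$ and $b$. The last statement says that $S=-A^TB/\sigma_2$ is symmetric and positive-semidefinite, with $\det S\ge\det A^TA$. Put
\[
Y=A-B/\sigma_2,\qquad H=A^TY=A^TA+S,\qquad M_0=AH^+A^T,
\]
where $H^+$ is the pseudoinverse. As $\ker H\subset\ker A$, we have $M_0Y=A$.

We claim that $\tr M_0\le1$. If $\rank A\le1$, this follows from $0\le M_0\le\mathrm{Id}$. If $\rank A=2$, the eigenvalues $\lambda_1,\lambda_2$ of $(A^TA)^{-1}S$ are positive with $\lambda_1\lambda_2\ge1$, and so $\tr M_0=(1+\lambda_1)^{-1}+(1+\lambda_2)^{-1}\le1$.

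Choose a unit vector $n$ orthogonal to both columns of $Y$. Then $M=M_0+(1-\tr M_0)nn^T$ has trace $1$ and satisfies $MY=A$, that is, $a=-Mp$. Lemma \ref{lem:coated} applies.
\end{proof}

\section{Examples}\label{sec:ex}

In these examples $m=1$, $\sigma_1/\sigma_2\notin\R$ and $z=x_1+\ii x_2$. The true volume fraction is $f_0$.

\subsection{A Layered Cylinder}

Let $\Omega=\{|z|<1,\ 0<x_3<1\}$, let phase 1 be $\{x_3<f_0\}$, and let $V=\bar z+kz^2$ with $k$ real. This solves \eqref{pde}, with $u=-2\sqrt2\,kz$, $v=-\sqrt2$ and $w=0$. We find $N=0$, so the bounds of \cite{TM} are
\[
\frac{f_0}{1+2k^2}\le f\le1-\frac{1-f_0}{1+2k^2}.
\]
This interval tends to $[0,1]$ as $k\to\infty$. On the other hand, \eqref{3dineq} with $\vartheta=\pi/2$ requires
\[
0\le t_1+t_2-W\cdot\hat x_3=-\frac{4(f-f_0)^2}{f(1-f)}.
\]
So Theorem \ref{thm:3dbounds} gives $f=f_0$ for every $k$.

\subsection{Concentric Disks}

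Let $\Omega$ be the unit disk, let phase 1 be $\{|z|^2<f_0\}$, and take the solution that equals $h=z^2$ in phase 1 and has the form $Az^2+B\bar z^{-2}$ in phase 2. The fields are odd, so $P_1=P_2=0$ and the bounds of \cite{TM} are trivial. By the comment after Theorem \ref{thm:main}, both optimal bounds are nontrivial.

The improvement is easy to estimate. For any body the data determine $\av{\chi|E|^2}$ and
\[
\av{\chi E\cdot\nabla\bar h}=\frac{\av{(J-\sigma_2E)\cdot\nabla\bar h}}{\sigma_1-\sigma_2}.
\]
For our data both have modulus $4f_0^2$. By the Cauchy--Schwarz inequality, a body with these data has $\av{\chi|\nabla h|^2}\ge4f_0^2$. For volume fraction $f$ the left side is at most $4(1-(1-f)^2)$, the value for an outer annulus. These inequalities pass to limits, so the optimal lower bound is at least $1-\sqrt{1-f_0^2}$.

\subsection{Affine Data in Three Dimensions}

The failure in Theorem \ref{thm:dichotomy} occurs for data that are limits of the data of actual bodies. Take
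\[
\sigma_1=4-5\ii,\qquad\sigma_2=4+3\ii,\qquad E_0=\epsilon,\qquad J_0=\tfrac{25}{17}(4-\ii)\,\epsilon .
\]
Then $|P_1|^2=\frac{25}{68}$, $|P_2|^2=\frac14$, $\eta_1=\eta_2=\frac{25}{34}$ and $N=0$. The bounds of \cite{TM} are $\frac12\le f\le\frac{33}{50}$. The case $\vartheta=\pi/2$ of \eqref{3dineq} is
\[
\frac{25}{68f}+\frac1{4(1-f)}\le\frac{21}{17},\qquad\text{that is,}\qquad\frac12\le f\le\frac{25}{42}.
\]
At $f=\frac12$ the jump satisfies $b=-\sigma_2a$, so Lemma \ref{lem:coated} with $M=\mathrm{diag}(\frac12,\frac12,0)$ shows that $\frac12\in\F(g)$. At $f=\frac{25}{42}$ the data are a constant multiple of \eqref{gf}. Hence $\A(g)=[\frac12,\frac{25}{42}]$. The lower bound is optimal, while by Lemma \ref{lem:rigid} the optimal upper bound is strictly less than $\frac{25}{42}$. We do not know its value.

\end{document}
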